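\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tX}{\tilde X}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\mnb}{\bar M_N(\tilde X,\beta)}
\newcommand{\gwinv}{\Phi_{\tilde X}(\pi^*\alpha_1,\dots,\pi^*\alpha_N\;|\;\beta)}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Rational curves with a multiple point\\ and stable maps of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gathmann proved that the genus zero Gromov-Witten invariants of the blow-up of
$\PP^n$ at a point, with insertions pulled back from $\PP^n$, count rational
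curves of prescribed multiplicity at that point. We give a short proof. By
Lagrange interpolation, a stable map of least anticanonical degree through given
points has, on each component in the exceptional divisor, degree smaller than
the number of nodes. A plain count of parameters then excludes all reducible
maps, and the components of excess dimension never have to be examined.
\end{abstract}

\section{Introduction}\label{intro}

Let $\pi:\tX\to\PP^n$ be the blow-up of a point $P$, where $n\ge2$, and let $E$
be the exceptional divisor. Write $H'$ for the class of a line missing $P$ and
$E'$ for the class of a line in $E$. A curve of degree $d$ and multiplicity $e$
at $P$ has strict transform of class $\beta=dH'-eE'$. One therefore hopes to
count rational curves of this kind by the Gromov-Witten invariants
\[
 \gwinv=(p_1^*\alpha_1\cdots p_N^*\alpha_N)\cdot[\mnb]^{virt}.
\]
Here $\mnb$ is the stack of genus zero stable maps $(C,x_1,\dots,x_N,f)$ of
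class $\beta$, the morphism $p_i$ sends such a map to $\pi f(x_i)$, and
$\alpha_i\in A^*(\PP^n)$. The obstacle is that maps with components in $E$ can
move in families of more than the virtual dimension. Gathmann
\cite[prop.~5.5]{G1} showed that the hope is justified all the same. We give a
new proof of his theorem (proposition \ref{meaning}):

\medskip
\emph{Let $d>0$ and $e\ge0$. Let $V_1,\dots,V_N\subset\PP^n$ be generic complete
intersections, of any multidegrees, whose classes $\alpha_i\in A^{\ge1}(\PP^n)$
satisfy
\[
 \sum_i(\codim\alpha_i-1)=d(n+1)-e(n-1)+n-3.
\]
Then, for $\beta=dH'-eE'$,
\[
 \gwinv=\sum_D\sharp(D\cap V_1)\cdots\sharp(D\cap V_N),
\]
where $D$ runs over the irreducible rational curves in $\PP^n$ of degree $d$ and
multiplicity $e$ at $P$ that meet every $V_i$.}
\medskip

Consider the stable maps of a fixed type, with $S$ nodes and with components of
total degree $m$ in $E$. Their dimension exceeds the virtual one by at most
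$m-S$. This estimate is due to Gathmann, and we reprove it in a few lines. The
difficulty lies in the types with $m\ge S$. In \cite[section 4]{G1} these are
mapped to the space of stable maps to $\PP^n$, and the kernel of the
differential is bounded from below. That requires constructing deformations of
each connected subcurve in $E$, and a case analysis of the nodes and the
infinitesimal automorphisms.

Our observation is that the difficult types can be avoided. A component in $E$
is invisible in $\PP^n$, and only serves to join the images of its $a$ nodes. A
map of degree at most $a-1$ can do this. So if a reducible stable map has the
least possible anticanonical degree among those through given points, then
\[
 m\le\sum_{\text{components}}(a-1)=S-1,
\]
and the estimate above is already enough. The same minimality disposes of
multiple covers.

The theorem appears again in \cite{G2}, together with results on several
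blown-up points. G\"ottsche and Pandharipande \cite{GP} treat blow-ups of
$\PP^2$. They exclude reducible maps by adding up the dimensions of the families
in which the components move. In $\PP^n$ each further component adds $n-3$ to
this sum, so that count does not suffice in general. Two ingredients of our
argument are familiar. Curves of minimal degree through a point are used by
Koll\'ar \cite{K2} and Ruan \cite{R} to find non-zero invariants of uniruled
varieties. It is also common to simplify a stable map by removing multiple covers
\cite{GP}, \cite[ch.~6]{MS} or by deleting unmarked tails
\cite[section 2.2]{CL}. Deleting a tail in $E$ is the case $a=1$ of our
replacement. What we add is the interpolation for arbitrary $a$, and the
resulting inequality $m<S$.

Section \ref{minimal} introduces minimal stable maps, and section \ref{count}
counts their parameters. The theorem is deduced in section \ref{geometric}.
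Section \ref{linear}, which is not needed for the theorem, extends the argument
to the blow-up of a linear subspace.

\medskip
\textbf{Notations and Conventions.} The ground field is $\CC$. Stable maps have
genus zero, target $\tX$ and, as in \cite{G1}, a fixed number $N\ge3$ of marked
points. We put $\ev=(p_1,\dots,p_N)$, with values in $(\PP^n)^N$. The
\emph{anticanonical degree} of a map $f$ from a curve to $\tX$ is
$\kappa(f)=\deg f^*T_{\tX}$. In class $dH'-eE'$ it equals $d(n+1)-e(n-1)$. The
divisor $-K_{\tX}$ is ample, being the restriction of $\OO(2,n-1)$ to
$\tX\subset\PP^n\times\PP^{n-1}$.

We use two general facts about $\mnb$, valid for every smooth projective target.
\begin{itemize}
\item[(A)] It is a proper Deligne-Mumford stack with projective coarse moduli
 space \cite{BM}, \cite{FP}. The maps with irreducible domain that are
 birational onto their image form an open substack without non-trivial
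 automorphisms, hence a quasi-projective scheme.
\item[(B)] The open substack where $H^1(C,f^*T_{\tX})=0$ is smooth of the virtual
 dimension $\kappa(f)+n-3+N$, and the virtual class restricts to its fundamental
 class \cite{B}, \cite{BF}.
\end{itemize}

\section{Minimal stable maps}\label{minimal}

\begin{definition}
A stable map $f$ is \emph{minimal} if $\kappa(f)\le\kappa(g)$ for every stable
map $g$, of any class, with $\ev(g)=\ev(f)$.
\end{definition}

Since $\kappa$ is a non-negative integer, every value of $\ev$ is attained by a
minimal map.

A competitor $g$ need not be stable, and its marked points need not be distinct.
Indeed, we can separate coinciding marked points on a new constant component,
and then contract the constant components with fewer than three special points.
This \emph{stabilization} changes neither the class nor the value of $\ev$.

For a morphism $u:\PP^1\to\tX$ with image in $E\cong\PP^{n-1}$, let $m(u)$ be its
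degree as a map to $\PP^{n-1}$, so that $\kappa(u)=(n-1)\,m(u)$. For all other
$u$ put $m(u)=0$.

\begin{lemma}\label{interpolation}
Let $(C,x_1,\dots,x_N,f)$ be minimal.
\begin{enumerate}
\item If an irreducible component $C'$ contains exactly $a$ nodes of $C$, then
 $m(f|_{C'})\le\max(a-1,0)$.
\item If $C$ is irreducible and $f$ is not constant, then $f$ is birational onto
 its image.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $f(C')\subset E$. Choose a coordinate $t$ on $C'$ in which the
nodes $t_1,\dots,t_a$ are finite, and represent $f(t_l)\in\PP^{n-1}$ by a vector
$w_l\in\CC^n\setminus\{0\}$. If $a\ge1$, Lagrange interpolation gives a
$\CC^n$-valued polynomial $w$ of degree at most $a-1$ with $w(t_l)=w_l$ for all
$l$. After cancelling common factors, it defines a morphism $u:C'\to E$ of degree
at most $a-1$ that agrees with $f$ at the nodes. If $a=0$, let $u$ be any
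constant map to $E$. Replacing $f|_{C'}$ by $u$ does not change $\pi f$. Hence
$m(f|_{C'})\le m(u)$ by minimality.

(ii) Write $f=g\rho$, where $g:\PP^1\to\tX$ is the normalization of $f(C)$. With
the marked points $\rho(x_i)$ we have $\ev(g)=\ev(f)$. As
$\kappa(f)=\kappa(g)\deg\rho$ and $\kappa(g)>0$, minimality gives $\deg\rho=1$.
\end{proof}

\section{Counting parameters}\label{count}

We first look at a single component.

\begin{lemma}\label{sections}
Every morphism $u:\PP^1\to\tX$ satisfies
\[
 h^0\bigl(u^*T_{\tX}\otimes\OO(-1)\bigr)\le\kappa(u)+m(u).
\]
If $u(\PP^1)\not\subset E$, then moreover $H^1(u^*T_{\tX})=0$.
\end{lemma}

\begin{proof}
If a vector bundle $W=\bigoplus\OO(l_i)$ on $\PP^1$ is generated at some point
by its global sections, then all $l_i\ge0$. So $H^1(W)=0$ and
$h^0(W(-1))=\deg W$.

The stabilizer of $P$ in $\mathrm{PGL}_{n+1}$ acts on $\tX$, transitively on
$\tX\setminus E$. So global vector fields generate $T_{\tX}$ outside $E$, and if
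$u(\PP^1)\not\subset E$ we can take $W=u^*T_{\tX}$. If $u(\PP^1)\subset E$, take
the globally generated subbundle $W=u^*T_E$ of $u^*T_{\tX}$. The quotient is
$\OO(-m(u))$, so $\deg W=\kappa(u)+m(u)$. After twisting by $\OO(-1)$ the
quotient has no sections, and the claim follows.
\end{proof}

\begin{prop}\label{small}
For each integer $k$ there is a closed subset $Y_k\subset(\PP^n)^N$ of dimension
less than $k+n-3+N$ that contains $\ev(f)$ for every minimal map $f$ such that
either $\kappa(f)<k$, or $\kappa(f)=k$ and the domain of $f$ is reducible.
\end{prop}

\begin{proof}
Let the \emph{type} of a stable map record its dual tree, the distribution of the
marked points, the class of each component, and which components map into $E$.
By stability and the ampleness of $-K_{\tX}$, only finitely many types have
$\kappa\le k$. So it suffices to treat one type, of anticanonical degree
$\kappa$, with $S$ nodes and components $C_0,\dots,C_S$. The type determines
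$m=\sum_j m(f|_{C_j})$.

Order the components so that $C_j$ meets $C_0\cup\dots\cup C_{j-1}$ in a single
point $q_j$ for $j\ge1$, and pick any $q_0\in C_0$. Require a section of
$f^*T_{\tX}$ to vanish first at $q_0$, then on $C_0$, then on $C_1$, and so on.
Counting the conditions with lemma \ref{sections} gives
\[
 h^0(C,f^*T_{\tX})\le n+\sum_{j=0}^S h^0\bigl(C_j,f^*T_{\tX}|_{C_j}(-q_j)\bigr)
 \le n+\kappa+m.
\]
To give a map of our type, we choose $N+2S$ points on $S+1$ copies of $\PP^1$,
glue to obtain the marked curve $C$, and choose $f$ in the scheme
$\operatorname{Hom}(C,\tX)$, whose tangent space at $f$ is $H^0(C,f^*T_{\tX})$
\cite[I.2]{K1}. These data thus form a scheme of finite type and of dimension at
most $N+2S+n+\kappa+m$. The group $(\mathrm{PGL}_2)^{S+1}$ acts on it by
reparametrization. The action preserves $\ev$, and has finite stabilizers by
stability. Subtracting $3(S+1)$, we find that the image under $\ev$ has dimension
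at most
\[
 (\kappa+n-3+N)+(m-S). \tag{$*$}
\]

Now suppose that the type contains a minimal map, and apply lemma
\ref{interpolation}~(i). If $S=0$ it gives $m=0$. If $S>0$, each $C_j$ contains
$a_j\ge1$ nodes, and
\[
 m\le\sum_{j=0}^S(a_j-1)=2S-(S+1)=S-1.
\]
So $(*)$ is less than $k+n-3+N$ unless $\kappa=k$ and $S=0$.
\end{proof}

\section{Enumerative meaning of the invariants}\label{geometric}

We make the word ``generic'' precise as in \cite{G1}. Write $\alpha_i$ as a
product of $c_i\ge1$ hypersurface classes, of degrees $b_{i1},\dots,b_{ic_i}$,
and let $c=\sum_i c_i$. Let $A$ be the vector space of tuples $F=(F_{ij})$ of
forms on $\PP^n$ of degrees $b_{ij}$. Put
\[
 V_i=\{F_{i1}=\dots=F_{ic_i}=0\},\qquad V=V_1\times\dots\times V_N.
\]
A statement holds for generic $V_i$ if it holds for all $F$ in a dense open
subset of $A$. We need the following form of Bertini's theorem.

\begin{lemma}\label{bertini}
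Let $T$ be a scheme of finite type and $h:T\to(\PP^n)^N$ a morphism. For generic
$V_i$, the scheme $h^{-1}(V)$ is empty if $\dim T<c$. It is finite and reduced if
$T$ is smooth of pure dimension $c$.
\end{lemma}

\begin{proof}
For fixed $t\in T$, the condition $h(t)\in V$ consists of $c$ independent linear
equations on $F$. So the pairs $(t,F)$ satisfying it form a vector bundle over
$T$, of total dimension $\dim T+\dim A-c$. The schemes $h^{-1}(V)$ are the fibres
of its projection to $A$. In the first case this projection is not dominant. In
the second case the claim follows from generic smoothness.
\end{proof}

\begin{prop}[Gathmann]\label{meaning}
Let $\beta=dH'-eE'$ with $d>0$ and $e\ge0$, and assume that
\[
 \sum_i(\codim\alpha_i-1)=d(n+1)-e(n-1)+n-3.
\]
For generic $V_i$, consider the tuples $(D,y_1,\dots,y_N)$ in which
$D\subset\PP^n$ is an irreducible rational curve of degree $d$ and multiplicity
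$e$ at $P$, and $y_i\in D\cap V_i$. Their number
$\sum_D\prod_i\sharp(D\cap V_i)$ is finite and equals $\gwinv$.
\end{prop}

\begin{proof}
Put $k=d(n+1)-e(n-1)$, so that the assumption reads $c=k+n-3+N$. Let
$Z=\ev^{-1}(V)\subset\mnb$. Let $U\subset\mnb$ be the locus of maps with
irreducible domain that are birational onto a curve not contained in $E$. By (A),
(B) and lemma \ref{sections}, $U$ is open, it is a smooth scheme of pure
dimension $c$, and the virtual class restricts to $[U]$.

\emph{Step 1: $Z\subset U$.} By lemma \ref{bertini}, $V$ misses the set $Y_k$ of
proposition \ref{small}. Given $f\in Z$, choose a minimal map $g$ with
$\ev(g)=\ev(f)$. This point is not in $Y_k$, so $\kappa(g)\ge k=\kappa(f)$. Hence
$f$ is itself minimal. As $\ev(f)\notin Y_k$, its domain is irreducible. It is
birational onto its image by lemma \ref{interpolation}~(ii), and the image is not
in $E$ because $d>0$.

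\emph{Step 2: the invariant equals $\sharp Z$.} By lemma \ref{bertini} applied to
$U$, the scheme $Z$ is finite and reduced. It is the zero scheme of the section
$(p_i^*F_{ij})$ of the bundle $\bigoplus_{i,j}p_i^*\OO(b_{ij})$ on $\mnb$, whose
top Chern class is $\prod_i p_i^*\alpha_i$. The invariant is therefore the degree
of the localized top Chern class of this section applied to the virtual class
(\cite[14.1]{F}, and \cite{V} for stacks). This is a class on $Z$ and can be
computed on the open neighbourhood $U$ of $Z$. There the virtual class is $[U]$
and the section is transverse, so the result is $[Z]$.

\emph{Step 3: the points of $Z$ correspond to the tuples.} The multiplicity of a
curve at $P$ is the intersection number of its strict transform with $E$
\cite[4.3]{F}. So by step 1, each $f\in Z$ gives a tuple
$(D,y_1,\dots,y_N)=(\pi f(C),\ev(f))$ as in the statement. Every tuple arises in
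this way: lift the normalization of $D$ to $\tX$, mark a preimage of each $y_i$,
and stabilize.

Conversely, $D$ determines $(C,f)$, because $\pi f$ is the normalization of $D$.
It remains to see that $y_i$ determines $x_i$. Let $B\subset U$ be the
constructible set where some $x_i$ is not the only point in its fibre under
$\pi f$. For a fixed $(C,f)$ only finitely many points of $C$ share their fibre
with another point, so moving the marked points shows that $U\setminus B$ is
dense. Thus $\dim B<c$, and $V$ misses the closure of $\ev(B)$ by lemma
\ref{bertini}.
\end{proof}

\begin{remark}
The convention $N\ge3$ is harmless. Adding a generic hyperplane to the $V_i$
multiplies the number of tuples by $d$, and it does the same to the invariant by
the divisor axiom.
\end{remark}

\section{Blow-ups of linear subspaces}\label{linear}

Now let $\pi:\tX\to\PP^n$ be the blow-up of a linear subspace $\Lambda$ of
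codimension $r$, where $2\le r\le n$. Let $\beta$ be the class of degree $d>0$
with $E\cdot\beta=e\ge0$.

\begin{prop}
Assume that $\sum_i(\codim\alpha_i-1)=d(n+1)-e(r-1)+n-3$. For generic $V_i$ we
have $\gwinv=\sum_D\prod_i\sharp(D\cap V_i)$. The sum is over the irreducible
rational curves $D\not\subset\Lambda$ of degree $d$ on whose normalization
$\Lambda$ cuts out a divisor of degree $e$.
\end{prop}

\begin{proof}
Here $\tX\subset\PP^n\times\PP^{r-1}$, and $-K_{\tX}=\OO(n+2-r,r-1)$ is ample. The
divisor $E=\Lambda\times\PP^{r-1}$ has normal bundle $\OO(1,-1)$, and the
stabilizer of $\Lambda$ acts transitively on its complement. For $u:\PP^1\to E$
of bidegree $(l,m)$, define $m(u)=m$. The proof above then applies, with
$k=d(n+1)-e(r-1)$, after three changes.
\begin{itemize}
\item In lemma \ref{interpolation}~(i), replace only the map to $\PP^{r-1}$. This
 leaves $\pi f$ unchanged.
\item In lemma \ref{sections}, the quotient of $u^*T_{\tX}$ by $u^*T_E$ is
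 $\OO(l-m)$. The bound becomes $\kappa(u)-(l-m)+\max(l-m,0)$, which is at most
 $\kappa(u)+m$.
\item In step 1, we must exclude irreducible maps of class $\beta$ into $E$. Since
 $T_E$ is globally generated, these depend on $(k-e)+(n-1)-3+N<c$ parameters. So
 none of them lies in $Z$, by lemma \ref{bertini}.\qedhere
\end{itemize}
\end{proof}

\end{document}
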